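\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Defn}[Theorem]{Definition}
\newtheorem{example}[Theorem]{Example}
\newtheorem{rem}[Theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\flip}{flip}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathscr B}
\newcommand{\G}{\mathscr G}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}

\begin{document}
\title[Mixed Schur--Weyl duality for arbitrary parameters]{Mixed Schur--Weyl duality for arbitrary scalar parabolic Verma modules}
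\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rui and Song showed that a cyclotomic walled Brauer algebra maps onto the endomorphism algebra of $M\otimes V^{\otimes r}\otimes (V^*)^{\otimes t}$ for certain simple projective parabolic Verma modules $M$ of $\mathfrak{gl}_n$. We prove this for every parabolic Verma module of scalar type, find the exact range of injectivity, and give explicit generators of the kernel for all $r$ and $t$. As an application, we express the decomposition numbers of cyclotomic walled Brauer algebras with arbitrary complex parameters through Kazhdan--Lusztig polynomials of type $A$.
\end{abstract}
\maketitle

\section{Introduction}

Schur--Weyl duality describes the endomorphisms of tensor space in two steps: the group algebra of the symmetric group maps onto them, and the kernel is generated by an antisymmetrizer. For mixed tensor space the symmetric group gives way to the walled Brauer algebra \cite{BCHLLS}. Brundan and Kleshchev \cite{BK} carried the first step to higher levels by inserting a parabolic Verma module as an extra tensor factor. The mixed version was studied in level two by Sartori \cite{Sa} and in arbitrary level by Rui and Song \cite{RS}; see also \cite[Remark~4.14]{BCNR}. Here we remove the hypothesis of \cite{RS} on the parameters, and we carry out the second step.

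The ground field is $\C$ unless we say otherwise. Let $\g=\mathfrak{gl}_n$, with natural module $V$ and dual $W=V^*$. Fix positive integers $q_1,\dots,q_k$ with sum $n$, and put $p_0=0$ and $p_i=q_1+\dots+q_i$. Let $\p$ be the block upper triangular subalgebra with Levi factor $\mathfrak{gl}_{q_1}\oplus\dots\oplus\mathfrak{gl}_{q_k}$. For $c\in\C^k$, let $\delta_c$ be the weight whose entries in the $i$th block all equal $c_i$. The modules $M_c=M^\p(\delta_c)$ are the parabolic Verma modules of \emph{scalar type}. Put
\begin{equation}\label{ab}
a_i=c_i-p_{i-1},\qquad b_i=c_i-p_i,\qquad M_c^{r,t}=M_c\otimes V^{\otimes r}\otimes W^{\otimes t}.
\end{equation}
The cyclotomic walled Brauer algebra with parameters $\ba=(a_i)$ and $\bb=(b_i)$ acts through a homomorphism
\begin{equation}\label{main}
\varphi:\B_{r,t}(\ba,\bb)\longrightarrow \End_\g(M_c^{r,t}).
\end{equation}
Rui and Song assume that $q_1\ge\dots\ge q_k$ and that
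\begin{equation}\label{old}
b_i-b_j\in\Z\quad\text{only if}\quad b_i=b_j,
\end{equation}
which makes $M_c$ simple and projective. They prove that $\varphi$ is then surjective, and that it is injective when $r+t\le q_k$.

Our main result (Theorems~\ref{first} and~\ref{second}) holds for \emph{all} $q_1,\dots,q_k$, all $c\in\C^k$ and all $r,t\ge0$:
\begin{enumerate}
\item[(a)] $\varphi$ is surjective, and its rank is given by formula \eqref{dim}, which does not involve $c$;
\item[(b)] $\varphi$ is injective if and only if $r+t\le\min\{q_1,\dots,q_k\}$;
\item[(c)] $\ker\varphi$ is the two-sided ideal generated by the explicit elements $z_{i,j}$ of Definition~\ref{defz}, where $i\le r$, $j\le t$ and $\min\{q_1,\dots,q_k\}<i+j\le n+1$.
\end{enumerate}
This presents every algebra $\End_\g(M_c^{r,t})$ by generators and relations. Parts (a) and (b) also have a version in every characteristic (Remark~\ref{charp}).

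As in \cite{BK,RS}, surjectivity rests on Vust's theorem \cite{KP}. We reach that theorem through the PBW filtration of $M_c$ instead of finite $W$-algebras, and this is why \eqref{old} is not needed. Part (a) is a form of Kostant's problem for $M_c$, and is closely related to the results of \cite{Jo,BB,MS} on locally finite endomorphisms and differential operators. It does not extend to all parabolic Verma modules. Indeed, the diagrams always act through $U(\g)\otimes\End(V^{\otimes r}\otimes W^{\otimes t})$, whereas Kostant's problem has a negative answer for a non-scalar parabolic Verma module of $\mathfrak{sl}_3$ \cite{MS}.

For $k=1$ the elements $z_{i,j}$ are the classical flipped antisymmetrizers; compare \cite[\S4]{AST}. We know of no earlier generating set for the kernel in the mixed case with $k>1$. Our elements are analogues of the quantum minors with which Oshima \cite{Os} generates the annihilator of $M_c$ in $U(\g)$, and our proof uses Weyman's equations for nilpotent orbit closures \cite{We}. Such equations describe the kernel only up to closing strands in larger diagram algebras. Lemmas~\ref{close} and~\ref{bend} are what produce generators inside the fixed algebra $\B_{r,t}(\ba,\bb)$.

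Rui and Song also computed the decomposition numbers of $\B_{r,t}(\ba,\bb)$ when \eqref{old} holds and $\varphi$ is injective. They conjectured that these, with Morita equivalences, govern all complex parameters. Morita equivalences with those algebras do not reach all parameters (Remark~\ref{morita}), but once \eqref{old} is dropped, idempotent truncations do. Theorem~\ref{decomp} realizes $\B_{r,t}(\ba,\bb)$, for arbitrary $\ba,\bb\in\C^k$, as the endomorphism algebra of a projective module in a parabolic category $\mathcal O$, and gives its decomposition numbers. The idea of doubling the level is taken from Sartori and Stroppel \cite{SS}, who treat $k=1$ with integral loop parameter, and from the unoriented analogues in \cite{ES,RS2}. These multiplicities can also be approached through Kac--Moody categorification and canonical bases \cite{Web,BSW,GRS}. What we add is a direct realization in category $\mathcal O$, which does not use that theory.

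We do not determine the kernel in positive characteristic, and we do not classify the non-scalar modules for which (a) holds.

The paper is arranged as follows. Section~2 recalls the algebras and Section~3 their action. Parts (a) and (b) are proved in Section~4, and part (c) in Section~5. Section~6 compares different levels, and Section~7 computes the decomposition numbers.

\section{Cyclotomic walled Brauer algebras}

Throughout, $m=r+t$. In this section $R$ is an integral domain, and $f_\ba(u)=\prod_i(u-a_i)$ for $\ba\in R^k$.

We use the affine oriented Brauer category of \cite{BCNR}. Its objects are words in $\uparrow$ and $\downarrow$, and its morphisms are linear combinations of oriented Brauer diagrams with dots. A dot slides along cups and caps, and it passes through a crossing modulo diagrams with fewer dots.

\begin{Defn}[\cite{BCNR}]\label{defB}
Let $\ba,\bb\in R^k$. Impose, at the left edge of all diagrams, the relations
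\[
f_\ba(x)=0,\qquad 1+\sum_{j\ge0}\Delta_j u^{-j-1}=f_\bb(u)/f_\ba(u),
\]
where $x$ is a dot on an upward strand and $\Delta_j$ is the clockwise bubble with $j$ dots. The \emph{cyclotomic walled Brauer algebra} $\B=\B_{r,t}(\ba,\bb)$ is the endomorphism algebra of $\uparrow^r\downarrow^t$ in the resulting category.
\end{Defn}

By \cite[\S5.5]{BCNR}, these are the admissible algebras $\B_{k,r,t}$ of \cite{RSu,RS}. The parameters used there are $\omega_0=\sum_i(a_i-b_i)$, $u_i=-a_i$ and $\bar u_i=b_i+\omega_0$. Since $\B$ has an anti-involution, it does not matter that our actions are on the left while those of \cite{RS} are on the right.

Number the strands $1,\dots,m$ from the left, with the wall after strand $r$. Let $x_l$ be a dot on strand $l$. For $l\ne r$, let $s_l$ be the crossing of strands $l$ and $l+1$. The $x_l$ commute, and $s_l$ commutes with every polynomial that is symmetric in $x_l,x_{l+1}$. For $w\in\mathfrak S_m$, let $D_w$ be the walled Brauer diagram obtained from the diagram of $w$ by exchanging the top and bottom endpoints at each position to the right of the wall.

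\begin{Theorem}[{\cite[Theorem~1.5, Remark~1.6]{BCNR}}]\label{basis}
The $R$-module $\B$ is free of rank $k^mm!$, with basis
\begin{equation}\label{mono}
x_1^{\alpha_1}\cdots x_r^{\alpha_r}\,D_w\,x_{r+1}^{\alpha_{r+1}}\cdots x_m^{\alpha_m}\qquad(w\in\mathfrak S_m,\ 0\le\alpha_l<k).
\end{equation}
\end{Theorem}

Let $\mathscr H$ be the subalgebra generated by the $x_l$ and the $s_l$. Let $E_j$ be the diagram with $j$ nested cups and $j$ nested caps next to the wall, all other strands being vertical. Each $D_w$ is obtained from some $E_j$ by multiplying on both sides by crossings $s_l$. Hence
\begin{equation}\label{span}
\B=\sum_{j=0}^{\min\{r,t\}}\mathscr HE_j\mathscr H.
\end{equation}
We filter $\B$ by the number of dots. In $\gr\B$, dots move freely along strands and $x_l^k=0$ for all $l$.

\section{The action in parabolic category $\mathcal O$}

Let $\Omega=\sum_{i,j}e_{ij}\otimes e_{ji}$. The affine oriented Brauer category acts on $\g$-modules \cite[\S1]{BCNR}. The objects $\uparrow$ and $\downarrow$ send $M$ to $M\otimes V$ and $M\otimes W$. Crossings, caps and cups act by the usual flips, evaluations and coevaluations. A dot acts as $\Omega$ on $M\otimes V$, and consequently as $-\Omega-n$ on $M\otimes W$.

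For a weight $\kappa=\sum_j\kappa_j\varepsilon_j$, put $\ell_j=\ell_j(\kappa)=\kappa_j-j+1$. Let $\Lambda_c$ be the set of $\p$-dominant weights in $\delta_c+\Z^n$. We call $c$ \emph{generic} if $c_i-c_j\notin\Z$ for $i\ne j$. In a PBW basis, diagrams act on $M_c^{r,t}$ by matrices whose entries are polynomials in $c$. So a polynomial identity that holds for generic $c$ holds for all $c$.

\begin{lemma}\label{generic}
Let $c$ be generic. The modules $M^\p(\kappa)$, $\kappa\in\Lambda_c$, are simple and have distinct central characters. Moreover
\[
M^\p(\kappa)\otimes V=\bigoplus_{\kappa+\varepsilon_j\in\Lambda_c}M^\p(\kappa+\varepsilon_j),\qquad
M^\p(\kappa)\otimes W=\bigoplus_{\kappa-\varepsilon_j\in\Lambda_c}M^\p(\kappa-\varepsilon_j),
\]
and the dot acts on the $j$th summand by $\ell_j(\kappa)$ and $\ell_j(\kappa)-1$, respectively.
\end{lemma}

\begin{proof}
The central character determines the multiset $\{\ell_j\}$. The entries of the $i$th block are those lying in $c_i+\Z$, and they decrease, so this multiset determines $\kappa$. Simplicity follows, and the standard parabolic Verma flags of the two tensor products split. The Casimir element $C=\sum e_{ij}e_{ji}$ acts on $M^\p(\kappa)$ by $\sum_j\kappa_j(\kappa_j+n+1-2j)$, and on $V$ and $W$ by $n$. The eigenvalues now follow from $2\Omega=\Delta(C)-C\otimes1-1\otimes C$.
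\end{proof}

Write the $i$th block of $\kappa-\delta_c$ as $(\lambda^{(i)}_1,\lambda^{(i)}_2,\dots,-\mu^{(i)}_2,-\mu^{(i)}_1)$, where $\lambda^{(i)}$ and $\mu^{(i)}$ are partitions. For generic $c$, the lemma decomposes $M_c^{r,t}$ into simple modules indexed by paths in $\Lambda_c$ starting at $\delta_c$. Each of the first $r$ steps adds a box to some $\lambda^{(i)}$. Each later step removes such a box or adds a box to some $\mu^{(i)}$. On the summand of a path, $x_l$ acts by the \emph{content} of the box used at step $l$. For a box in row $p$ and column $s$, the content is
\begin{equation}\label{content}
a_i+s-p\ \text{ in }\lambda^{(i)},\qquad b_i-s+p\ \text{ in }\mu^{(i)}.
\end{equation}

Rational expressions in $u$ are expanded in powers of $u^{-1}$. We write $*$ for transposition in specified tensor factors; it replaces $\End V$ by $\End W$ in those factors. The next lemma is classical.

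\begin{lemma}\label{resolvent}
Let $M$ be a highest weight module of highest weight $\kappa$. Put $S(u)=(u-\Omega)^{-1}$ on $M\otimes V$, and $O_\kappa(u)=\prod_{j=1}^n\frac{u-\ell_j+1}{u-\ell_j}$.
\begin{enumerate}
\item[(a)] $1+\tr_VS(u)=O_\kappa(u)$.
\item[(b)] $S(u)^*=O_\kappa(u)(u-x)^{-1}$, where $x$ is the dot on $M\otimes W$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The coefficients of $\tr_VS(u)$ are central in $U(\g)$, so they act by polynomials in $\kappa$. We may therefore take $M=L(\kappa)$ with $\kappa$ integral and strictly dominant. Then
$\tr_VS(u)=\sum_j\frac{\dim L(\kappa+\varepsilon_j)}{\dim L(\kappa)}(u-\ell_j)^{-1}$.
By Weyl's dimension formula, this is the partial fraction expansion of $O_\kappa(u)-1$.

(b) Write $S(u)=\sum S_{ij}\otimes e_{ji}$. From $S(u)(u-\Omega)=1$ we get $uS_{hj}-\sum_iS_{ij}e_{hi}=\delta_{hj}$. Since $S(u)$ commutes with $\g$, we have $\sum_i[e_{hi},S_{ij}]=nS_{hj}-\delta_{hj}\sum_iS_{ii}$. Together with (a), these give
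\[
(u+n)S_{hj}-\sum_ie_{hi}S_{ij}=\delta_{hj}O_\kappa(u).
\]
As $x=\Omega^*-n$, this says that $(u-x)S(u)^*=O_\kappa(u)$.
\end{proof}

With $\ba,\bb$ as in \eqref{ab}, the product $O_{\delta_c}(u)$ telescopes to $f_\bb(u)/f_\ba(u)$. Also $f_\ba(\Omega)=0$ on $M_c\otimes V$ for generic $c$, and hence for all $c$. So the relations of Definition~\ref{defB} hold, and $\varphi$ in \eqref{main} is defined for every $c$.

\section{Associated graded algebras and surjectivity}

Let $G=GL_n$, let $G_\p$ be the parabolic subgroup with Lie algebra $\p$, and let $\mathfrak u$ be the nilradical of $\p$. Fix $e\in\mathfrak u$ whose $G_\p$-orbit is dense in $\mathfrak u$. Its Jordan type is the conjugate of the partition with parts $q_1,\dots,q_k$ \cite[Chapter~7]{CM}. So the $d$ largest Jordan blocks of $e$ have total size
\begin{equation}\label{nd}
n_d=\sum_{h=1}^k\min\{d,q_h\}.
\end{equation}
The centralizer $G_e$ is connected of dimension $\sum q_h^2=\dim\p-\dim\mathfrak u$. This is also the dimension of $G_e\cap G_\p$, so $G_e\subseteq G_\p$.

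Let $\G_m=\C[x_1,\dots,x_m]\rtimes\mathfrak S_m$, graded by polynomial degree. We draw $x^\alpha w$ as a permutation diagram with dots. Let $\psi:\G_m\to\End(V^{\otimes m})$ be the representation in which $\mathfrak S_m$ permutes the factors and $x_l$ acts as $e$ on the $l$th factor.

\begin{Theorem}[{Vust; see \cite[\S6]{KP}, \cite[Theorem~2.4]{BK}}]\label{vust}
The image of $\psi$ is $\End_{G_e}(V^{\otimes m})$.
\end{Theorem}

Define $\flip:\G_m\to\gr\B$ by sending $x^\alpha w$ to the class of the monomial \eqref{mono} in degree $\sum\alpha_l$. This linear map is graded and surjective. On diagrams, it exchanges endpoints to the right of the wall and keeps the dots on their strands.

Put $T=V^{\otimes r}\otimes W^{\otimes t}$ and $\mathcal E=\End_\g(M_c\otimes T)$. Let $v$ be a highest weight vector of $M_c$, and let $F_s=U_s(\g)v$ be the PBW filtration. Then $U_s(\g)(v\otimes T)=F_s\otimes T$. Hence the subspaces
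\[
\mathcal E_s=\{\theta\in\mathcal E\mid\theta(v\otimes T)\subseteq F_s\otimes T\}
\]
form an exhaustive algebra filtration with $\mathcal E_{-1}=0$. The map $\varphi$ respects filtrations.

\begin{Prop}\label{symbol}
There is an injective algebra homomorphism $\sigma:\gr\mathcal E\to\End_{G_e}(T)$ such that
\begin{equation}\label{square}
\sigma\big((\gr\varphi)(\flip g)\big)=\psi(g)^*\qquad(g\in\G_m),
\end{equation}
where $*$ is transposition in the last $t$ factors.
\end{Prop}

\begin{proof}
Each $F_s$ is $\p$-stable, and $\gr M_c=\operatorname{Sym}(\g/\p)\otimes\C v$ as a $\p$-module. The trace form identifies $\operatorname{Sym}(\g/\p)$ with $\C[\mathfrak u]$. An element $\theta\in\mathcal E_s$ induces an endomorphism of $\gr M_c\otimes T$ of degree $s$, which commutes with $\C[\mathfrak u]$ and with $\p$. It is zero exactly when $\theta\in\mathcal E_{s-1}$. The character $\C v$ occurs in both source and target, so it cancels. We obtain an embedding of algebras
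\[
\gr\mathcal E\hookrightarrow(\C[\mathfrak u]\otimes\End T)^{G_\p}.
\]
Let $\sigma$ be its composite with evaluation at $e$. Evaluation is injective because the orbit of $e$ is dense. Its values commute with $G_e$ because $G_e\subseteq G_\p$.

The diagram $D_w$ acts on $T$ as $w^*$. Modulo $\mathcal E_0$, the dot $x_l$ acts as $\pm\Omega$ on $M_c$ and the $l$th factor of $T$, with the minus sign for $l>r$. Its image under $\sigma$ is therefore $\pm\sum_{i,j}\tr(e_{ij}e)e_{ji}=\pm e$, acting on that factor. This is $e$ on $V$ and the transpose $e^*$ on $W$. Since transposition reverses products, \eqref{square} follows.
\end{proof}

For a $k$-tuple of partitions $\lambda$, let $\operatorname{Std}(\lambda)$ be the set of standard $\lambda$-tableaux.

\begin{Theorem}\label{first}
For every $c\in\C^k$, the homomorphism $\varphi$ is surjective and
\begin{equation}\label{dim}
\dim\End_\g(M_c^{r,t})=\sum_\lambda|\operatorname{Std}(\lambda)|^2,
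\end{equation}
where $\lambda$ runs over the $k$-tuples of partitions of total size $r+t$ such that each $\lambda^{(i)}$ has at most $q_i$ parts. The map $\varphi$ is injective if and only if $r+t\le\min\{q_1,\dots,q_k\}$.
\end{Theorem}

\begin{proof}
Transposition is a $G$-equivariant bijection $\End(V^{\otimes m})\to\End T$. By Theorem~\ref{vust} and \eqref{square}, $\sigma\circ\gr\varphi$ is onto $\End_{G_e}(T)$. Since $\sigma$ is injective, it is bijective and $\gr\varphi$ is surjective. Hence $\varphi$ is surjective.

It also follows that $\dim\mathcal E=\dim\End_{G_e}(V^{\otimes m})$. We may therefore compute $\dim\mathcal E$ with $c$ generic and $(r,t)=(m,0)$, where the decomposition by paths gives \eqref{dim}. Without the bounds on the numbers of parts, the sum in \eqref{dim} equals $k^mm!=\dim\B$. The bounds exclude nothing if $m\le q_i$ for all $i$. If $m>q_i$, they exclude $\lambda^{(i)}=(1^m)$.
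\end{proof}

\begin{rem}\label{charp}
Theorem~\ref{first} holds over any algebraically closed field, provided $\mathcal E$ denotes the endomorphisms commuting with both $\g$ and $G_\p$. Here $G_\p$ acts on $M_c=U(\g)v$ by conjugation, fixing $v$. The relations defining $\varphi$ are identities over $\Z[c]$, and Theorem~\ref{vust} remains true by \cite{Do}; see \cite[Remark~2.5]{BK}. So the proof above gives surjectivity and $\dim\mathcal E=\operatorname{rank}\psi=\dim\End_{G_e}(V^{\otimes m})$. With $e$ in Jordan form, $\psi$ and the smooth group scheme $G_e$ are defined over $\Z$. On reduction modulo a prime, the rank cannot increase and the space of invariants cannot shrink. Hence \eqref{dim} is unchanged.
\end{rem}

\section{The kernel of the epimorphism in \eqref{main}}

Let $y_l\in\B$ be the diagram in which strand $l$ crosses to the left edge, receives a dot, and crosses back. It acts on $M_c$ and the $l$th factor of $T$ only, as $\Omega$ if $l\le r$ and as $-\Omega-n$ if $l>r$. In $\gr\B$ we have $y_l=x_l$. Put $A_d=\sum_{w\in\mathfrak S_d}\sgn(w)w$ and
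\[
\chi_d(u)=\prod_{h=1}^k\ \prod_{s=0}^{\min\{d,q_h\}-1}(u-a_h+s).
\]
This polynomial is monic of degree $n_d$.

\begin{Defn}\label{defz}
Let $0\le i\le r$ and $0\le j\le t$, with $1\le d=i+j\le n+1$. Let $A_{i,j}=\sum_{w\in\mathfrak S_d}\sgn(w)D_w$, where $\mathfrak S_d$ permutes the positions $r-i+1,\dots,r+j$. Put $Y_l(u)=(u+d-l-y_{r-i+l})^{-1}$ for $1\le l\le d$. Define $z_{i,j}\in\B$ to be the coefficient of $u^{-1}$ in
\begin{equation}\label{Z}
\chi_d(u)\,\Big(\prod_{s=0}^{j-1}\frac{f_\bb(u+s)}{f_\ba(u+s)}\Big)\,Y_1(u)\cdots Y_i(u)\,A_{i,j}\,Y_{i+1}(u)\cdots Y_d(u).
\end{equation}
\end{Defn}

\begin{example}
If $i+j=n+1$, then $z_{i,j}=A_{i,j}$. For a Verma module of $\mathfrak{gl}_2$ and $r=t=1$, we have $A_{1,1}=1-E_1$ and
\[
z_{1,1}=y_1(1-E_1)+(1-E_1)y_2-(b_1+b_2+1)(1-E_1).
\]
\end{example}

\begin{lemma}\label{vanish}
For every $c\in\C^k$ we have $\varphi(z_{i,j})=0$.
\end{lemma}

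\begin{proof}
Only $d$ factors of $T$ are involved, so we may assume $(r,t)=(i,j)$. First consider $M_c\otimes V^{\otimes d}$, where $x_l=y_l+\sum_{h<l}(h,l)$. The operator $X(u)=\prod_l(u-x_l)$ commutes with $\mathfrak S_d$. Each transposition acts on $A_d$ by $-1$, and $\mathfrak S_l$ commutes with $y_{l+1},\dots,y_d$. Applying the factors for $l=d,d-1,\dots,1$ in turn gives
\[
X(u)A_d=(u-y_1)(u+1-y_2)\cdots(u+d-1-y_d)A_d.
\]
Put $S_l(u)=(u-y_l)^{-1}$. We invert, and then conjugate by the longest element of $\mathfrak S_d$, to get
\begin{equation}\label{minor}
X(u)^{-1}A_d=S_1(u+d-1)S_2(u+d-2)\cdots S_d(u)A_d.
\end{equation}

Let $c$ be generic. The summands of $M_c\otimes\bigwedge^dV$ have $\lambda^{(h)}=(1^{d_h})$ with $d_h\le\min\{d,q_h\}$. By \eqref{content}, $X(u)$ acts on such a summand by $\prod_h\prod_{s=0}^{d_h-1}(u-a_h+s)$, which divides $\chi_d(u)$. So the product of \eqref{minor} with $\chi_d(u)$ contains no negative powers of $u$. This then holds for all $c$.

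Now transpose the last $j$ factors. This does not change the order in which the coefficients in $\End M_c$ are multiplied. So the right side of \eqref{minor} becomes
\[
S_1(u+d-1)\cdots S_i(u+j)\,A_d^*\,S_{i+1}(u+j-1)^*\cdots S_d(u)^*.
\]
By Lemma~\ref{resolvent}(b), its product with $\chi_d(u)$ is the image of \eqref{Z} under $\varphi$.
\end{proof}

For the converse we determine $\ker\psi$. We need the following theorem, which was conjectured by Tanisaki \cite{Ta}.

\begin{Theorem}[Weyman \cite{We}]\label{weyman}
The ideal of polynomial functions of $X\in\g$ vanishing on the conjugacy class of $e$ is generated by the coefficients of $u^p$ in the minors of size $n-d$ of $u-X$, where $0\le d<n$ and $0\le p<n-n_d$.
\end{Theorem}

Let $h_s$ be the complete symmetric polynomial of degree $s$. For $1\le d\le n+1$, put
\[
\rho_{d,s}=A_d\,h_s(x_1,\dots,x_d),\qquad\rho_d=\rho_{d,\,n_d-d+1}.
\]
These elements change by $\sgn(w)$ when multiplied on either side by $w\in\mathfrak S_d$. Note that $\rho_{n+1}=A_{n+1}$. Let $K_m$ be the two-sided ideal of $\G_m$ generated by the $\rho_d$ with $d\le\min\{m,n+1\}$. Then
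\begin{equation}\label{higher}
\rho_{d,s}\in K_d\qquad\text{for all }s>n_d-d.
\end{equation}
This follows by induction on $d$ and $s$, using $n_d\ge n_{d-1}$ and
\[
h_{s+1}(x_1,\dots,x_d)=h_{s+1}(x_1,\dots,x_{d-1})+h_s(x_1,\dots,x_d)\,x_d.
\]

We now allow closed loops in our diagrams. Let $\widehat\G_m=\G_m[\vartheta_1,\vartheta_2,\dots]$, where the central variable $\vartheta_j$ has degree $j$ and stands for a loop with $j$ dots. A loop without dots has the value $n$. Let $\widehat K_m$ be the ideal generated by $K_m$ and all $\vartheta_j$. Let $\tau:\widehat\G_{m+1}\to\widehat\G_m$ join the last top endpoint to the last bottom endpoint.

\begin{lemma}\label{close}
We have $\tau(\widehat K_{m+1})\subseteq\widehat K_m$.
\end{lemma}

\begin{proof}
The map $\tau$ is linear over the $\vartheta_j$, so we work modulo these variables. Consider $g_1\rho_dg_2$, where $g_1,g_2$ are dotted permutations, and draw $\rho_d$ as a box. If every leg of the box still reaches the boundary after closing, the result is a multiple of some $g_1'\rho_dg_2'\in K_m$. Otherwise one outgoing leg is joined to one incoming leg, by a strand with $j\ge0$ dots. Since $\rho_d$ is alternating, the result is then $\pm g_1'\tau(\rho_dx_d^j)g_2'$. So it suffices to show that $\tau(\rho_dx_d^j)\in K_{d-1}$.

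Put $s=n_d-d+1$. We have $A_d=A_{d-1}\big(1-\sum_{l<d}(l,d)\big)$. For a polynomial $g$, we have $\tau(g)=n\,g|_{x_d=0}$ and $\tau((l,d)g)=g|_{x_d=x_l}$. Hence
\begin{equation}\label{trace}
\tau(\rho_dx_d^j)=A_{d-1}\Big(n\delta_{j0}h_s-\sum_{i=0}^s\mathsf p_{i+j}h_{s-i}\Big).
\end{equation}
Here the $h_i$ and the power sums $\mathsf p_i$ are taken in $x_1,\dots,x_{d-1}$, and $\mathsf p_0=d-1$. For $d=1$ the right side is zero. For $d>1$ we use Newton's identity $lh_l=\sum_{i=1}^l\mathsf p_ih_{l-i}$.

If $j\ge1$, the sum in \eqref{trace} equals $(s+j)h_{s+j}-\sum_{i=1}^{j-1}\mathsf p_ih_{s+j-i}$. Every $h$ occurring here has degree at least $s+1>n_{d-1}-(d-1)$, so \eqref{higher} applies.

If $j=0$, then \eqref{trace} equals $(n-d+1-s)\rho_{d-1,s}=(n-n_d)\rho_{d-1,s}$. This vanishes if $n_d=n$. If $n_d<n$, then $n_d>n_{d-1}$ by \eqref{nd}. Hence $s>n_{d-1}-(d-1)$, and \eqref{higher} applies again.
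\end{proof}

\begin{Prop}\label{graded}
We have $\ker\psi\subseteq K_m$.
\end{Prop}

\begin{proof}
Let $\mathcal C_m$ be the algebra of $G$-equivariant polynomial maps $\g\to\End(V^{\otimes m})$. Define $\ev:\widehat\G_m\to\mathcal C_m$ as follows: at $X\in\g$, the dot $x_l$ acts as $X$ on the $l$th factor, and $\vartheta_j$ acts as $\tr X^j$. This map turns $\tau$ into the partial trace over the last factor.

We first show that $\ev$ is onto and that $\ker\ev\subseteq\widehat K_m$, by the polarization argument of \cite{Pr}. An element of $\mathcal C_m$ of degree $p$ has the form
\[
X\mapsto\tr_{m+1,\dots,m+p}\big(\theta\,(1^{\otimes m}\otimes X^{\otimes p})\big)
\]
for a unique $\theta\in\End_G(V^{\otimes(m+p)})$ commuting with the permutations of the last $p$ factors. By classical Schur--Weyl duality, $\theta$ comes from $\C\mathfrak S_{m+p}$, so $\ev$ is onto. Next let $g\in\widehat\G_m$ be homogeneous of degree $p$. Cutting its diagrams at every dot, we can write
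\[
g=\tau^p(w\,x_{m+1}\cdots x_{m+p}),\qquad w\in\C\mathfrak S_{m+p}.
\]
After averaging, $w$ commutes with the permutations of the last $p$ letters. If $\ev(g)=0$, then $w$ acts as zero on $V^{\otimes(m+p)}$, by the uniqueness of $\theta$. So $w$ is zero or lies in the ideal generated by $A_{n+1}$. In either case $w\in K_{m+p}$, and Lemma~\ref{close} gives $g\in\widehat K_m$.

By Jacobi's identity, the minors of size $n-d$ of $u-X$ are, up to sign, matrix entries of
\[
\det(u-X)\,A_d\big((u-X)^{-1}\big)^{\otimes d}=\det(u-X)\sum_{s\ge0}\ev(\rho_{d,s})(X)\,u^{-d-s}.
\]
Modulo the functions $\tr X^j$ with $j\ge1$, we have $\det(u-X)=u^n$. So the ideal in Theorem~\ref{weyman} is contained in the ideal generated by these traces and the entries of the $\ev(\rho_{d,s})$ with $1\le d<n$ and $s>n_d-d$.

Now let $g\in\ker\psi$. The entries of $\ev(g)$ vanish on the class of $e$. Hence there is a finite expression
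\[
\ev(g)=\sum_{j\ge1}\ev(\vartheta_j)\,\Theta_j+\sum_{d,\ s>n_d-d}\tr_{m+1,\dots,m+d}\Big(\Theta_{d,s}\,\big(1^{\otimes m}\otimes\ev(\rho_{d,s})\big)\Big),
\]
where $\Theta_j$ and $\Theta_{d,s}$ are polynomial maps from $\g$ to $\End(V^{\otimes m})$ and $\End(V^{\otimes(m+d)})$. Applying the Reynolds operator, we may assume that they are equivariant. They then lie in the image of $\ev$. By \eqref{higher} and Lemma~\ref{close}, $\ev(g)\in\ev(\widehat K_m)$. Thus $g\in\widehat K_m+\ker\ev=\widehat K_m$. Setting all $\vartheta_j$ equal to $0$ gives $g\in K_m$.
\end{proof}

Expanding \eqref{Z} shows that $z_{i,j}$ has filtration degree at most $n_d-d+1$. Its class $\bar z_{i,j}$ in that degree is the flip of $\rho_d$, placed on the strands $r-i+1,\dots,r+j$.

\begin{lemma}\label{bend}
The space $\flip(\G_m\rho_d\G_m)$ lies in the two-sided ideal of $\gr\B$ generated by the $\bar z_{i,j}$ with $i\le r$, $j\le t$ and $i+j=d$.
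\end{lemma}

\begin{proof}
Draw $g_1\rho_dg_2$ with a box, as before. Suppose that $i$ outgoing legs end, and $i'$ incoming legs start, to the left of the wall. After the flip, $i$ outgoing and $d-i'$ incoming legs are attached to the top row. The other $i'$ incoming and $d-i$ outgoing legs are attached to the bottom row. In particular $i,i'\le r$ and $d-i,\,d-i'\le t$.

Suppose $i\ge i'$. Among the legs attached to the top row, select all $i$ outgoing ones and $d-i$ of the incoming ones. Since $\rho_d$ is alternating, we may regard these, up to sign, as the $d$ upper legs of the box in $\bar z_{i,d-i}$. Choose a dotted permutation $D$ in $\mathfrak S_r\times\mathfrak S_t$ that joins them to their endpoints, with the required dots. The vertical strands of $\bar z_{i,d-i}$ bring the other top endpoints down below the box. All remaining connections, with their dots, now run between the lower row of $\bar z_{i,d-i}$ and the bottom row of the diagram, or within one of these rows. They respect orientations, so they form a dotted walled Brauer diagram $D'$. Hence $\flip(g_1\rho_dg_2)=\pm D\,\bar z_{i,d-i}\,D'$.

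If $i<i'$, the same argument with top and bottom exchanged gives a multiple of $\bar z_{i',d-i'}$.
\end{proof}

\begin{Theorem}\label{second}
For every $c\in\C^k$ and all $r,t\ge0$, the kernel of $\varphi$ is the two-sided ideal $J$ generated by
\[
z_{i,j}\qquad\big(0\le i\le r,\quad 0\le j\le t,\quad\min\{q_1,\dots,q_k\}<i+j\le n+1\big).
\]
Consequently $\End_\g(M_c^{r,t})\cong\B_{r,t}(\ba,\bb)/J$.
\end{Theorem}

\begin{proof}
Lemma~\ref{vanish} gives $J\subseteq\ker\varphi$. Let $z\in\ker\varphi$ have filtration degree $s$, and write its class in $\gr\B$ as $\flip g$ with $g$ homogeneous of degree $s$. By \eqref{square}, $\psi(g)=0$, so $g\in K_m$ by Proposition~\ref{graded}.

If $d\le\min\{q_1,\dots,q_k\}$, then $\rho_d$ has degree $d(k-1)+1$. Each of its terms has at least $k$ dots on some strand, so $\flip(\G_m\rho_d\G_m)=0$. By Lemma~\ref{bend}, $\flip g$ is therefore a sum of homogeneous two-sided multiples of the $\bar z_{i,j}$ in the stated range. Lifting this sum gives $z'\in J$ such that $z-z'$ has filtration degree less than $s$. Induction on $s$ shows that $z\in J$. The last assertion follows from Theorem~\ref{first}.
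\end{proof}

\section{Idempotent truncations}

In this section $R$ is an integral domain containing $\C$. For $\ba,\bb\in R^k$, put
\[
Q_{\ba,\bb}(u)=\prod_{s=-m}^mf_\ba(u+s)f_\bb(u+s).
\]

\begin{lemma}\label{spectrum}
In $\B_{r,t}(\ba,\bb)$ we have $Q_{\ba,\bb}(x_l)=0$ for all $l$.
\end{lemma}

\begin{proof}
By Theorem~\ref{basis}, it suffices to check this on a Zariski dense set of $(\ba,\bb)\in\C^{2k}$. The points \eqref{ab} with $c$ generic and all $q_i\ge m$ form such a set. At these points $\varphi$ is injective, and the claim follows from \eqref{content}.
\end{proof}

Take further parameters $\ba',\bb'\in R^{k'}$. Put $\B=\B_{r,t}(\ba,\bb)$ and $\widetilde\B=\B_{r,t}((\ba,\ba'),(\bb,\bb'))$. Assume that the resultant of $Q=Q_{\ba,\bb}$ and $Q'=Q_{\ba',\bb'}$ is a unit of $R$. Choose $\iota,\phi\in R[u]$ with
\[
\iota\equiv1,\quad\phi\equiv f_{\ba'}/f_{\bb'}\pmod Q,\qquad\iota\equiv\phi\equiv0\pmod{Q'}.
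\]
By Lemma~\ref{spectrum}, $\pi=\iota(x_1)\cdots\iota(x_m)$ is an idempotent of $\widetilde\B$. It commutes with all $x_l$ and $s_l$.

\begin{Theorem}\label{trunc}
There is an algebra isomorphism $\B\to\pi\widetilde\B\pi$ such that
\begin{equation}\label{assign}
x_l\mapsto\pi x_l,\qquad s_l\mapsto\pi s_l,\qquad E_j\mapsto\pi\,\phi(x_{r-j+1})\cdots\phi(x_r)\,E_j\,\pi.
\end{equation}
\end{Theorem}

\begin{proof}
By base change, we may take $R$ to be the polynomial ring in all the parameters, with the resultant inverted. The free algebra on the symbols $x_l,s_l,E_j$ maps onto $\B$ by \eqref{span}. Through \eqref{assign} it also maps onto $\pi\widetilde\B\pi$, by \eqref{span} for $\widetilde\B$ and the invertibility of $\phi$ modulo $Q$. We must show that the two kernels agree. Since $\B$ and $\widetilde\B$ are free over $R$, it suffices to prove the theorem on a Zariski dense set of complex points. We use the points where all $q_i=a_i-b_i$ and $q'_i=a'_i-b'_i$ are integers larger than $m$, and no two entries of $(\ba,\ba')$ are congruent modulo $\Z$.

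Put $n=\sum q_i$ and $n'=\sum q_i'$. Let $M_c$ and $\widetilde M$ be the generic scalar parabolic Verma modules for $\mathfrak{gl}_n$ and $\mathfrak{gl}_{n+n'}$ with the parameters of $\B$ and $\widetilde\B$. Let $\mathfrak q$ be the standard parabolic subalgebra with Levi factor $\mathfrak{gl}_n\oplus\mathfrak{gl}_{n'}$. By transitivity of induction, $\widetilde M=I(M_c)$, where
\[
I(M)=U(\mathfrak{gl}_{n+n'})\otimes_{U(\mathfrak q)}(M\boxtimes M')
\]
for a suitable scalar parabolic Verma module $M'$ of $\mathfrak{gl}_{n'}$. By Lemma~\ref{generic}, $I$ sends the $M^\p(\kappa)$, $\kappa\in\Lambda_c$, to pairwise non-isomorphic simple modules. So $I$ is fully faithful on their finite direct sums.

Let $\widetilde V,\widetilde W$ be the natural module of $\mathfrak{gl}_{n+n'}$ and its dual. The $\mathfrak q$-maps $V\hookrightarrow\widetilde V$ and $\widetilde W\twoheadrightarrow W$ give, by the tensor identity, natural maps
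\[
I(M\otimes V)\hookrightarrow I(M)\otimes\widetilde V,\qquad I(M)\otimes\widetilde W\twoheadrightarrow I(M\otimes W).
\]
By Lemma~\ref{generic}, these maps commute with the dots. They identify $I(M\otimes V)$ and $I(M\otimes W)$ with the sums of the eigenspaces of the dot for eigenvalues in $\bigcup_i(a_i+\Z)$. Iterating, we identify $I(M_c^{r,t})$ with $\pi\widetilde M^{r,t}$. Theorem~\ref{first} now gives an isomorphism
\[
\B\cong\End(M_c^{r,t})\cong\End(\pi\widetilde M^{r,t})\cong\pi\widetilde\B\pi.
\]
It sends $x_l$ to $\pi x_l$. It sends $s_l$ to $\pi s_l$, because $V^{\otimes2}\hookrightarrow\widetilde V^{\otimes2}$ and $\widetilde W^{\otimes2}\twoheadrightarrow W^{\otimes2}$ commute with the flips. Likewise $I$ sends the cap $M\otimes V\otimes W\to M$ to the restriction of the cap on $I(M)\otimes\widetilde V\otimes\widetilde W$, because the pairing on $V\otimes\widetilde W$ factors through $V\otimes W$.

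It remains to compare the cups. By naturality we may take $M=M^\p(\kappa)$. The cup has one component in each of the one-dimensional spaces $\Hom(M,M^\p(\kappa+\varepsilon_j)\otimes W)$ with $\kappa+\varepsilon_j\in\Lambda_c$. By Lemma~\ref{resolvent}(a), the composite of this component with the cap is
\[
\operatorname{Res}_{u=\ell_j}O_\kappa(u)=\prod_{i\ne j}\frac{\ell_j-\ell_i+1}{\ell_j-\ell_i}\ne0.
\]
For $I(M)$, the function $O_\kappa$ is multiplied by $f_{\bb'}/f_{\ba'}$. As the caps agree, $I$ sends the $j$th component of the cup of $M$ to $f_{\ba'}(\ell_j)/f_{\bb'}(\ell_j)$ times the $j$th component of the cup of $I(M)$. Thus, for $M=M_c\otimes V^{\otimes(l-1)}$ with $l\le r$, the functor $I$ sends the cup to the cup followed by $\phi(x_l)$. Applying this to each of the nested cups in $E_j$ gives \eqref{assign}.
\end{proof}

\section{Decomposition numbers for arbitrary parameters}

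In this section $\ba,\bb\in\C^k$ are arbitrary and $\B=\B_{r,t}(\ba,\bb)$. Reordering the entries does not change $\B$, so we assume that their real parts decrease weakly along $\ba$ and along $\bb$. Choose an integer $N$ with
\[
N>2m+|z-z'|\qquad\text{for all entries }z,z'\text{ of }(\ba,\bb).
\]
From now on $\g=\mathfrak{gl}_{2kN}$, and $\p$ has $2k$ blocks of size $N$. Let $\delta$ be the scalar weight whose parameters \eqref{ab} are
\begin{equation}\label{double}
(b_1+N,\dots,b_k+N,\ a_1,\dots,a_k),\qquad(b_1,\dots,b_k,\ a_1-N,\dots,a_k-N).
\end{equation}
In general these violate \eqref{old}. Theorem~\ref{trunc} applies with $a_i'=b_i+N$ and $b_i'=a_i-N$, and $\widetilde\B$ is the algebra with parameters \eqref{double}. Put
\[
P=\pi\big(M^\p(\delta)\otimes V^{\otimes r}\otimes W^{\otimes t}\big).
\]

\begin{Prop}\label{proj}
The module $P$ is projective in $\mathcal O^\p$, and $\End_\g(P)\cong\B$.
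\end{Prop}

\begin{proof}
The isomorphism follows from Theorems~\ref{first} and~\ref{trunc}. For projectivity, it suffices to show that $\delta$ is maximal among the $\p$-dominant weights with its central character. Indeed, $M^\p(\delta)$ is then projective, and hence so is $P$.

Let $\kappa\ge\delta$ be such a weight. The numbers $\ell_j(\kappa)$ are a permutation of the $\ell_j(\delta)$, among which $\ell_1(\delta)$ has the largest real part. So $\kappa_1-\delta_1\le0$. Since $\kappa$ is $\p$-dominant and $\delta$ is scalar, $\kappa_j-\delta_j\le0$ throughout the first block. As $\kappa\ge\delta$, the first blocks of $\kappa$ and $\delta$ coincide. The real parts decrease weakly along the first tuple in \eqref{double}, so the argument can be repeated block by block. Hence $\kappa=\delta$.
\end{proof}

\begin{Defn}
Let $\Lambda_{k,r,t}$ be the set of pairs $\xi=(\lambda,\mu)$ of $k$-tuples of partitions with $r-|\lambda|=t-|\mu|\ge0$. Define the weight $\hat\xi$ as follows. For $1\le i\le k$, block $i$ of $\hat\xi-\delta$ is $(0,\dots,0,\dots,-\mu^{(i)}_2,-\mu^{(i)}_1)$, and block $k+i$ is $(\lambda^{(i)}_1,\lambda^{(i)}_2,\dots,0,\dots,0)$.
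\end{Defn}

We label the cell modules by deformation. Let $\mathbb O=\C[\zeta]_{(\zeta)}$ and $\mathbb K=\C(\zeta)$, and replace $a_i,b_i$ by $a_i+i\zeta$, $b_i-i\zeta$. The resultant in Theorem~\ref{trunc} remains a unit. We obtain an algebra $\B_{\mathbb O}$ acting on a module $P_{\mathbb O}$, and these specialize to $\B$ and $P$. The algebraic closure of $\mathbb K$ is isomorphic to $\C$, so our earlier results apply over $\mathbb K$. There the deformed weight $\delta$ is generic.

By \eqref{content}, $\pi$ keeps exactly the paths that never raise an entry in the first $k$ blocks and never take an entry of the last $k$ blocks below its initial value. Their endpoints are the weights $\hat\xi$ with $\xi\in\Lambda_{k,r,t}$. Hence $\B_{\mathbb K}\cong\End(P_{\mathbb K})$ is split semisimple, with simple right modules
\[
C_{\mathbb K}(\xi)=\Hom\big(P_{\mathbb K},M^\p_{\mathbb K}(\hat\xi)\big),\qquad\xi\in\Lambda_{k,r,t}.
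\]
This labelling is intrinsic. The series $\prod_{l\le r}(u-x_l)\prod_{l>r}(u-x_l)^{-1}$ acts on $C_{\mathbb K}(\lambda,\mu)$ by the rational function whose zeros are the contents of $\lambda$ and whose poles are the contents of $\mu$.

The weakly cellular basis of \cite[\S3]{RSu} and \cite[\S7]{RS} is defined over $\mathbb O$. By \cite{GL}, its cell modules become the simple $\B_{\mathbb K}$-modules, each occurring once. We write $C(\xi)$ for the cell module of $\B$ that is the reduction of a lattice in $C_{\mathbb K}(\xi)$. Finally, put $D(\eta)=\Hom_\g(P,L(\hat\eta))$.

\begin{Theorem}\label{decomp}
Let $\ba,\bb\in\C^k$ and $r,t\ge0$ be arbitrary. The non-zero modules $D(\eta)$, $\eta\in\Lambda_{k,r,t}$, form a complete set of pairwise non-isomorphic simple right $\B_{r,t}(\ba,\bb)$-modules. For these $\eta$ and all $\xi\in\Lambda_{k,r,t}$,
\[
[C(\xi):D(\eta)]=[M^\p(\hat\xi):L(\hat\eta)]=\sum_{w\in(\mathfrak S_N)^{2k}}\sgn(w)\,[M(w\cdot\hat\xi):L(\hat\eta)],
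\]
where $M(\kappa)$ denotes the ordinary Verma module.
\end{Theorem}

\begin{proof}
By Proposition~\ref{proj}, the functor $\Hom_\g(P,-)$ is exact. It gives a bijection from the simple quotients of $P$ to the simple $\B$-modules, and it kills all other simple modules.

The weight spaces of $P_{\mathbb O}$ are free of finite rank. So $P$ and $P_{\mathbb K}$ have the same parabolic Verma multiplicities. If $L(\kappa)$ is a quotient of $P$, then $(P:M^\p(\kappa))\ne0$, and therefore $\kappa=\hat\eta$ for some $\eta\in\Lambda_{k,r,t}$. This proves the first assertion.

The module $X=\Hom(P_{\mathbb O},M^\p_{\mathbb O}(\hat\xi))$ is a $\B_{\mathbb O}$-lattice in $C_{\mathbb K}(\xi)$. Since $M^\p_{\mathbb O}(\hat\xi)$ is torsion free, $X/\zeta X$ embeds in $\Hom_\g(P,M^\p(\hat\xi))$. BGG reciprocity \cite[Theorem~9.8]{Hu} gives
\[
\dim\Hom_\g(P,M^\p(\hat\xi))=(P:M^\p(\hat\xi))=\dim_{\mathbb K}C_{\mathbb K}(\xi),
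\]
so the embedding is an isomorphism. The composition factors of the reduction of a lattice do not depend on the lattice. Hence
\[
[C(\xi):D(\eta)]=[\Hom_\g(P,M^\p(\hat\xi)):D(\eta)]=[M^\p(\hat\xi):L(\hat\eta)].
\]
The remaining equality is Weyl's character formula for the Levi factor.
\end{proof}

By the Kazhdan--Lusztig theorem \cite[Chapter~8]{Hu}, each term of the last sum is zero or the value at $1$ of a Kazhdan--Lusztig polynomial for a product of symmetric groups. These numbers also decide which $D(\eta)$ are non-zero, because the system
$\dim C(\xi)=\sum_\eta[M^\p(\hat\xi):L(\hat\eta)]\dim D(\eta)$
is unitriangular.

\begin{rem}\label{morita}
Under \eqref{old} the module $M_c$ is simple and projective. Every indecomposable summand of $M_c^{r,t}$ is then projective and tilting, and hence is the injective hull of its own head. So the algebras whose decomposition numbers are computed in \cite{RS} are self-injective. This property passes to blocks, products, tensor products and Morita equivalent algebras. However, the walled Brauer algebra with $(r,t)=(2,1)$ and loop parameter $1$ has cell modules of dimensions $1,1,2$ and three one-dimensional simple modules. It is quasi-hereditary and not semisimple, so it is not self-injective.
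\end{rem}

\end{document}
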